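\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rl}{\textup{[\texttt{OPRL}]}}
\newcommand{\uc}{\textup{[\texttt{OPUC}]}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\frf}{{\mathfrak{f}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\imag}{Im}
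\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Finite range perturbations: a short proof]{A Short Proof of the Spectral Theorem for \\ Finite Range Perturbations of \\ Finite Gap Jacobi and CMV Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozhan characterized the spectral measures of the Jacobi and CMV operators that differ from a point of a finite gap isospectral torus in finitely many coefficients. We give a short, self-contained proof of his theorem, including the exact length of the perturbation. The condition on the operator and the condition on the measure are both shown to say that the Weyl function solves a quadratic equation with a prescribed discriminant. One argument serves the real line and the unit circle.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

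Bounded sequences $a_n>0$ and $b_n\in\bbR$, $n\ge1$, define the Jacobi operator
\[
\calJ=\begin{pmatrix}
b_1&a_1&&\\
a_1&b_2&a_2&\\
&a_2&b_3&\ddots\\
&&\ddots&\ddots
\end{pmatrix}
\]
on $\ell_2(\bbZ_+)$. Its spectral measure $\mu$, taken at the first basis vector, is a probability measure with infinite compact support. Fix a finite gap set
\[
\fre=\bigcup_{k=1}^{l+1}[\lambda_{2k-1},\lambda_{2k}],\qquad \lambda_1<\dots<\lambda_{2l+2},\quad l\ge0.
\]
It carries a family $\calT_\fre$ of Jacobi operators, the isospectral torus. Every periodic Jacobi operator lies in such a family.

On the unit circle the data are the Verblunsky coefficients $\alpha_n\in\bbD=\{|z|<1\}$, $n\ge0$. With $\rho_n=(1-|\alpha_n|^2)^{1/2}$, they define the CMV operator
\[
\calC=(\Theta_0\oplus\Theta_2\oplus\cdots)(1\oplus\Theta_1\oplus\Theta_3\oplus\cdots),\qquad
\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix}.
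\]
Its spectral measure $\mu$ is a probability measure on $\partial\bbD$ with infinite support. There is again an isospectral torus $\calT_\frf$ for each finite gap set
\[
\frf=\bigcup_{k=1}^{l}\{e^{i\theta}:\theta_{2k-1}\le\theta\le\theta_{2k}\},\qquad \theta_1<\dots<\theta_{2l}<\theta_1+2\pi,
\]
where $l\ge1$, as in~\cite{K}. In both settings, the components of the set are \emph{bands} and their endpoints are \emph{edges}. The components of its complement in $\bbR$ or $\partial\bbD$, including the unbounded ones, are \emph{gaps}.

\medskip

Kozhan~\cite[Thm 4.2]{K} determined the measures that arise when finitely many coefficients of an operator in the torus are changed. They have a density $\sqrt{|R|}/|d|$ on the bands, where $R$ is the polynomial vanishing at the edges and $d$ is a polynomial whose degree gives the length of the perturbation. They also have point masses of prescribed size at some zeros of $d$, subject to an interlacing rule. The full statement is Theorem~\ref{thmS} below, and our purpose is to give it a simpler proof.

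The proof in~\cite{K} counts zeros and poles of the Weyl function on a two-sheeted surface as coefficients are added or removed. The branch points and the points over $\infty$ (and over $0$) need their own case analysis, and the count is made in both directions, for the line and again for the circle. It also draws on the description of the torus by Dirichlet data and on the almost periodicity of its elements.

We work instead with the quadratic equation that the Weyl function satisfies, written as an eigenvalue equation for a traceless $2\times2$ matrix. Removing a coefficient conjugates the matrix. This step is reversible, and a single entry of the conjugated matrix, formula~\eqref{key}, gives all the information about degrees. On the side of measures, the existence of the equation comes down to one residue condition at each atom, and the interlacing rule says exactly that the resulting masses are positive. About the torus we use only its definition.

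\medskip

Section~\ref{sPrelim} contains the definitions and the textbook facts that we need. Section~\ref{sMandF} relates the quadratic equation to operators, and Section~\ref{sSpectral} relates it to measures, which completes the proof. Section~\ref{sDegree} recovers, as a by-product, the form in which~\cite{K} classifies the Weyl functions. As in~\cite{K}, the labels \rl{} and \uc{} mark what is specific to the line or to the circle. Unlabeled statements apply to both.

\subsection{History}\label{ssHistory}

For a single interval, the measures in question are the Bernstein--Szeg\H{o} measures with the canonical weights of Damanik--Simon~\cite{DS}. Geronimo--Iliev~\cite{GI} give a short treatment of that case, based on explicit formulas for the orthogonal polynomials. Eventually periodic coefficients, and Bernstein--Szeg\H{o} weights on several intervals, were studied by Geronimo--Van Assche~\cite{GvA}, Peherstorfer~\cite{P1,P2}, Iantchenko--Korotyaev~\cite{IK} and Kozhan~\cite{K0}. For arcs, see Peherstorfer--Steinbauer~\cite{PS}, who also describe the weights by trigonometric polynomials. The only earlier proof we know of the theorem for all finite gap sets is the one in~\cite{K}.

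The algebra we use is classical. That a continued fraction step preserves the form $(P+\sqrt R)/D$ with $D\mid P^2-R$ goes back to Lagrange for numbers and to Abel for polynomials. Triples with $P^2-DC=R$ are the Jacobi--Mumford coordinates~\cite{Mum}, and the step is written as a conjugation of traceless matrices in, for example, Hone~\cite[Sect.~3]{Hone}. Such identities are familiar for orthogonal polynomials on several intervals; see~\cite{Mag,P1,Tes}.

From~\cite{K} we keep the induction by coefficient stripping and the idea of subtracting the square root term to cancel the jump across the bands. Two further observations occur there as auxiliary steps: the divisibility $D\mid P^2-R$, and the fact that interlacing makes the masses positive. Our contribution is to make the first of these the defining property and to use the second as an equivalence, in a form common to the line and the circle. No result from the papers in this subsection is used below.

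\section{Preliminaries}\label{sPrelim}

\subsection{Herglotz and Carath\'eodory functions}

The $m$-function of $\calJ$ and the Carath\'eodory function of $\calC$ are
\[
m(z)=\int\frac{d\mu(x)}{x-z},\qquad F(z)=\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\mu(\theta).
\]
Both are analytic at $\infty$, where $m(z)=-z^{-1}+O(z^{-2})$. Neither is rational, since $\mu$ has infinite support.

Let $\calJ^{(k)}$ and $\calC^{(k)}$ be the operators with coefficients $(a_{n+k},b_{n+k})$ and $\alpha_{n+k}$. The same superscript marks all objects attached to them. The standard stripping formulas are
\begin{align}
a_1^2m^{(1)}&=b_1-z-1/m,\label{stripM}\\
F^{(1)}&=\frac{(1-\alpha_0)z(F+1)+(1-\bar\alpha_0)(F-1)}{(1+\alpha_0)z(F+1)-(1+\bar\alpha_0)(F-1)},\label{stripF}
\end{align}
and $F(z)=1+2\alpha_0z+O(z^2)$ at $0$. The statements about $F$ are Geronimus' theorem: if $F=(1+zf)/(1-zf)$, then $f(0)=\alpha_0$ and $zf^{(1)}=(f-\alpha_0)/(1-\bar\alpha_0f)$. See~\cite{OPUC,Rice}.

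\subsection{Isospectral tori and finite range perturbations}\label{ssTori}

Let $R$ stand for
\[
R_\fre(z)=\prod_{j=1}^{2l+2}(z-\lambda_j)\qquad\text{or}\qquad R_\frf(z)=(-1)^l\prod_{j=1}^{2l}e^{-i\theta_j/2}(z-e^{i\theta_j}),
\]
and let $\sqrt R$ be a branch analytic in $\bbC$ minus the bands. Let $\calS$ be the compact two-sheeted Riemann surface of $\sqrt R$. We regard $m$ and $F$ as functions on its first sheet. We write $\deg G$ for the degree of a meromorphic function $G$ on $\calS$, and $\Deg$ for the degree of a polynomial.

We need two general facts, for which see~\cite[Ch.~VI, \S1]{Mir}. The field of meromorphic functions on $\calS$ is $K=\bbC(z)+\bbC(z)\sqrt R$, and
\begin{equation}\label{fieldDegree}
\deg G=[K:\bbC(G)]\qquad\text{for nonconstant }G\in K.
\end{equation}

\begin{definition}\label{defTorus}
\hspace*{\fill}\\
\indent\rl{} $\calJ$ belongs to $\calT_\fre=\calT_\fre^{[0]}$ if $m$ extends to a meromorphic function on $\calS$ of degree $l+1$ with a pole at the point $\infty$ of the second sheet. For $s\ge1$, $\calJ$ belongs to $\calT_\fre^{[s]}$ if, for some $\calJ_\circ\in\calT_\fre$, the sequences $(b_1,a_1,b_2,a_2,\dots)$ of $\calJ$ and $\calJ_\circ$ differ in place $s$ and agree in all later places.

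\smallskip
\uc{} $\calC$ belongs to $\calT_\frf=\calT_\frf^{[0]}$ if $F$ extends to a meromorphic function on $\calS$ of degree $l$. For $s\ge1$, $\calC$ belongs to $\calT_\frf^{[s]}$ if $\calC^{(s)}\in\calT_\frf$ and $\calC^{(s-1)}\notin\calT_\frf$.
\end{definition}

\begin{remark}
These are the classes of~\cite[Defs 2.6 and 2.7]{K}. There the cases $s=2k-1$ and $s=2k$ are distinguished by the rank, $1$ or $2$, of $\calJ^{(k-1)}-\calJ_\circ^{(k-1)}$. We drop the subscripts $\fre$ and $\frf$ when both settings are meant.
\end{remark}

\subsection{A common variable}\label{ssCommon}

We introduce a variable $t$, a set $\calE\subset\bbR$, functions $g$ and $y$, and a space $\calP$ of entire functions, as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&\text{\rl}&\text{\uc}\\ \hline
z& t& e^{it}\\
\calE&\fre&\{x\in\bbR:e^{ix}\in\frf\}\\
g(t)&m(z)&\frac i2F(z)\\
y(t)&\pi\sqrt{R(z)}&\pi e^{-ilt/2}\sqrt{R(z)}\\
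\calP&\bbC[z]&e^{-ilt/2}\,\bbC[z,z^{-1}]
\end{array}
\]
In the \uc{} case we lift $\mu$ to a $2\pi$-periodic measure on $\bbR$, and we lift bands, edges and gaps as well. Then $g(t)=\int_{[0,2\pi)}\frac12\cot\frac{x-t}2\,d\mu(x)$.

In both cases, therefore, $g(\bar t)=\overline{g(t)}$, and for each bounded interval $I$ the difference $g(t)-\int_I(x-t)^{-1}d\mu(x)$ is analytic across the interior of $I$. So the Stieltjes inversion formulas apply to $g$. On an open interval to which $g$ extends continuously from above, $d\mu=\pi^{-1}\imag g(x+i0)\,dx$, and for every real $x$,
\begin{equation}\label{atom}
\lim_{\veps\downarrow0}(-i\veps)\,g(x+i\veps)=\mu(\{x\}).
\end{equation}

Let $\sg:\calE\to\{\pm1\}$ be constant on each band and opposite on consecutive bands, with the value $+1$ on $[\lambda_{2l+1},\lambda_{2l+2}]$, respectively on $[\theta_1,\theta_2]$. For real $x$ put $y(x)=y(x+i0)$. The function $y^2$ equals $\pi^2\prod_j(t-\lambda_j)$ or $\pi^2\prod_j2\sin\frac{t-\theta_j}2$. It is positive in the gaps and negative inside the bands, with simple zeros at the edges. Hence $y(\bar t)=\overline{y(t)}$ off $\calE$, and $\arg y(x)$ drops by $\pi/2$ whenever $x$ passes an edge from left to right. We can thus fix the branch of $\sqrt R$ so that, for each band, with $\sigma$ the value of $\sg$ on it,
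\begin{equation}\label{signY}
y=\begin{cases}
-\sigma|y|&\text{in the gap to its left},\\
i\sigma|y|&\text{on the band},\\
\sigma|y|&\text{in the gap to its right}.
\end{cases}
\end{equation}
In particular, $y(x-i0)=-y(x)$ on $\calE$.

\section{Classification of $m$-functions and Carath\'eodory functions}\label{sMandF}

\begin{definition}\label{defDen}
A function $D\in\calP$ is a \emph{denominator} of the operator if the functions
\begin{equation}\label{PC}
P=Dg-y,\qquad C=g\,(P-y),
\end{equation}
defined at first off $\bbR$, belong to $\calP$.
\end{definition}

The relations~\eqref{PC} give $Dg^2-2Pg+C=0$ and $P^2-DC=y^2$. They are the two rows of the equation
\begin{equation}\label{lax}
L\binom g1=y\binom g1,\qquad L=\begin{pmatrix}P&-C\\ D&-P\end{pmatrix}.
\end{equation}
So a denominator is the lower left entry of a traceless matrix over $\calP$ that satisfies~\eqref{lax}.

Since $y$ changes sign across the bands, $D\not\equiv0$. For the same reason $D$ is unique: for a second denominator $\tilde D$, the function $(D-\tilde D)y=\tilde DP-D\tilde P$ is entire, so $D=\tilde D$. As $\overline{D(\bar t)}$ is also a denominator, $D$ is real on $\bbR$, and then so is $P$. From $g=(P+y)/D$ we now get, away from the real zeros of $D$,
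\begin{equation}\label{density}
d\mu=\frac{\sg(x)\,|y(x)|}{\pi D(x)}\,1_\calE(x)\,dx.
\end{equation}
Thus $D\cdot\sg\ge0$ on $\calE$, and $D$ has a zero in the closure of each bounded gap.

Define a polynomial $d$ and an integer $s$, the \emph{index} of $D$ and of the operator, by
\begin{equation}\label{index}
\begin{aligned}
&\text{\rl}\quad D(t)=d(z),&&\Deg d=l+s;\\
&\text{\uc}\quad D(t)=e^{-ilt/2}z^{-s}d(z),\quad&&\Deg d=l+2s,\quad d(0)\ne0.
\end{aligned}
\end{equation}
The second line is possible because $D$ is real, so that its highest and lowest frequencies are opposite; they are $\pm(s+l/2)$. In both cases $d$ has a zero in each of $l$ disjoint closed gaps. Hence \emph{the index is never negative}.

\begin{lemma}\label{lemTorus}
An operator belongs to $\calT$ if and only if it has a denominator of index~$0$.
\end{lemma}

\begin{proof}
Let $G$ be $m$ or $\frac i2F$, as a function of $z$, and let $n=\frac12\Deg R$, which is $l+1$ or $l$. Suppose that $G$ extends to an element of $K$. It is not rational, so $K=\bbC(z,G)$, and there are polynomials $a,p,c$ with no common zero and a nonzero rational function $q$ such that
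\begin{equation}\label{minpoly}
aG^2-2pG+c=0,\qquad aG-p=q\sqrt R.
\end{equation}
Since $q^2R=p^2-ac$ and $R$ has simple zeros, $q$ is a polynomial. By Gauss's lemma, $aw^2-2pw+c$ is irreducible in $\bbC[z,w]$, so it also gives the minimal polynomial of $z$ over $\bbC(G)$. By~\eqref{fieldDegree},
\begin{equation}\label{degG}
\deg G=\max(\Deg a,\Deg p,\Deg c)\ge n+\Deg q.
\end{equation}

If the operator is in $\calT$, then $\deg G=n$. So $q$ is constant, and we rescale to $q=\pi$. Then~\eqref{minpoly} says that $a$, respectively $e^{-ilt/2}a$, is a denominator. Its index is $0$ provided $\Deg a\le l$. For \uc{} this holds by~\eqref{degG}. For \rl{}, the extension of $m$ to the second sheet is $m-2y/a$, which has a pole at $\infty$ exactly when $\Deg a\le l$.

Conversely, let the index be $0$, and put $a=d$, $p=aG-\pi\sqrt R$ and $c=G(p-\pi\sqrt R)$. These are polynomials (for \uc{}, they are Laurent polynomials bounded at $0$), and they are $O(z^n)$ at $\infty$. They satisfy~\eqref{minpoly} with $q=\pi$, so $G\in K$. They have no common zero, since $p^2-ac=\pi^2R$ has only simple zeros. Hence $\deg G=n$ by~\eqref{degG}. For \rl{}, the required pole is present because $\Deg a=l$.
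\end{proof}

\begin{lemma}\label{lemStrip}
An operator has a denominator if and only if the once stripped operator has one. In that case their indices satisfy
\[
\text{\rl}\quad s^{(1)}=\max(s-2,0),\qquad\qquad\text{\uc}\quad s^{(1)}=\max(s-1,0).
\]
\end{lemma}

\begin{proof}
Formulas~\eqref{stripM} and~\eqref{stripF} say that $T\binom g1=u\binom{g^{(1)}}1$ for a scalar function $u\not\equiv0$, where
\[
T=\begin{pmatrix}b_1-z&-1\\ a_1^2&0\end{pmatrix}
\quad\text{or}\quad
T=W\begin{pmatrix}1-\alpha_0&1-\bar\alpha_0\\ 1+\alpha_0&-1-\bar\alpha_0\end{pmatrix}
\begin{pmatrix}z&z\\ 1&-1\end{pmatrix}W^{-1},
\]
with $W=\operatorname{diag}(\frac i2,1)$. The determinant $\Delta$ of $T$ is $a_1^2$ or $4\rho_0^2z$, so the entries of $T$ and of $T^{-1}$ multiply $\calP$ into itself. Therefore $L$ is a traceless matrix over $\calP$ satisfying~\eqref{lax} for $g$ if and only if $TLT^{-1}$ is one for $g^{(1)}$. This proves the first claim.

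Let $(\gamma,\eta)$ be the bottom row of $T$, so that $u=\gamma g+\eta$. The lower left entry of $TLT^{-1}$ is $(C\gamma^2+2P\gamma\eta+D\eta^2)/\Delta$. Substituting~\eqref{PC}, we obtain
\begin{equation}\label{key}
D^{(1)}=\frac u\Delta\,(uD-2\gamma y).
\end{equation}

\rl{} Here $\gamma=\Delta=a_1^2$ and $u=a_1^2m$, so as $z\to\infty$,
\begin{equation}\label{keyRL}
D^{(1)}=a_1^2m\,(mD-2y)=a_1^2m^2D+O(z^l).
\end{equation}
The term $m^2D$ has exact order $z^{l+s-2}$. Thus $s^{(1)}=s-2$ if $s>2$, and $s^{(1)}\le0$ otherwise.

\uc{} Here $u$ is the expression below the fraction bar in~\eqref{stripF}, so $u=2\rho_0^2z+O(z^2)$ as $z\to0$. Multiplying~\eqref{key} by $e^{ilt/2}$ gives
\[
z^{-s^{(1)}}d^{(1)}(z)=\big(\rho_0^2+O(z)\big)z^{1-s}d(z)+O(1).
\]
Thus $s^{(1)}=s-1$ if $s>1$, and $s^{(1)}\le0$ otherwise.

As $s^{(1)}\ge0$ in both cases, the lemma follows.
\end{proof}

\begin{theorem}\label{thmM}
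Let $s\ge0$. An operator belongs to $\calT^{[s]}$ if and only if it has a denominator of index $s$.
\end{theorem}

\begin{proof}
The case $s=0$ is Lemma~\ref{lemTorus}. For \uc{}, the case $s\ge1$ is immediate from the two lemmas.

For \rl{}, the lemmas show that $\calT_\fre$ is closed under stripping, and that $\calJ^{(1)}\in\calT_\fre$ if and only if $\calJ$ has index $0$, $1$ or $2$. We have to tell these three values apart. Let $\calJ^{(1)}\in\calT_\fre$. Then all $l$ zeros of $D^{(1)}$ lie in the closures of the bounded gaps, and $D^{(1)}\ge0$ on the last band, so its leading coefficient is positive. Since $y\sim\pi z^{l+1}$, there are $a_\circ>0$ and $b_\circ\in\bbR$, depending only on $\calJ^{(1)}$, such that $2y/D^{(1)}=(z-b_\circ)/a_\circ^2+O(1/z)$ at $\infty$. By~\eqref{keyRL} and~\eqref{stripM},
\[
\frac{mD}{D^{(1)}}=\frac{2y}{D^{(1)}}+\frac1{a_1^2m}=\frac{z-b_\circ}{a_\circ^2}-\frac{z-b_1}{a_1^2}+O(1/z).
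\]
If $\calJ$ has index $j$, the left side has exact order $z^{j-1}$. Therefore
\begin{equation}\label{three}
j=\begin{cases}
2&\text{if }a_1\ne a_\circ,\\
1&\text{if }a_1=a_\circ,\ b_1\ne b_\circ,\\
0&\text{if }a_1=a_\circ,\ b_1=b_\circ.
\end{cases}
\end{equation}
In particular, there is exactly one pair of coefficients that can be put in front of a given element of $\calT_\fre$ without leaving $\calT_\fre$.

Now let $s\ge1$ and write $s=2(k-1)+j$ with $j\in\{1,2\}$. By Lemma~\ref{lemStrip}, $\calJ$ has index $s$ if and only if $\calJ^{(k-1)}$ has index $j$. This condition implies $\calJ^{(k)}\in\calT_\fre$, and so does the condition $\calJ\in\calT_\fre^{[s]}$. We may therefore assume $\calJ^{(k)}\in\calT_\fre$. By the previous paragraph there is exactly one $\calJ_\circ\in\calT_\fre$ with $\calJ_\circ^{(k)}=\calJ^{(k)}$. By~\eqref{three}, $\calJ^{(k-1)}$ has index $1$ if and only if $\calJ$ and $\calJ_\circ$ last differ at $b_k$, and index $2$ if and only if they last differ at $a_k$. These are the places $2k-1$ and $2k$ in Definition~\ref{defTorus}.
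\end{proof}

\section{Spectral theorem}\label{sSpectral}

We first express Definition~\ref{defDen} in terms of the measure.

\begin{lemma}\label{lemMeasure}
A function $D\in\calP$ is a denominator if and only if $\sgn D=\sg$ on $\Int\calE$ and
\begin{equation}\label{measure}
d\mu=\frac{|y(x)|}{\pi|D(x)|}\,1_\calE(x)\,dx+\sum_{\xi\in X}\frac{-2y(\xi)}{D'(\xi)}\,\delta_\xi
\end{equation}
for some set $X\subset\bbR\setminus\calE$ of simple zeros of $D$.
\end{lemma}

\begin{proof}
Let $D\in\calP$ be nonzero, and define $P$ and $C$ by~\eqref{PC}. Each of them lies in $\calP$ as soon as it is entire. For \rl{} this is because they grow polynomially. For \uc{} it is because $e^{ilt/2}P$ and $e^{ilt/2}C$ are functions of $z$ with at most poles at $0$ and $\infty$.

Suppose $P$ is entire. Then $C=(P^2-y^2)/D$ is meromorphic in the plane. The formula $C=g(P-y)$ shows that it has no poles off $\bbR$, and by~\eqref{atom},
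\[
\lim_{\veps\downarrow0}(-i\veps)\,C(x+i\veps)=\mu(\{x\})\big(P(x)-y(x)\big),\qquad x\in\bbR.
\]
This limit vanishes exactly when $C$ is regular at $x$. So $D$ is a denominator if and only if
\begin{equation}\label{criterion}
P\text{ is entire, and }P(\xi)=y(\xi)\text{ at every atom $\xi$ of }\mu.
\end{equation}

Let $D$ be a denominator. By~\eqref{density}, $\mu$ is the sum of the density in~\eqref{measure} and of atoms at zeros of $D$. The density is locally integrable, so $D$ has no zeros in $\Int\calE$, and $\sgn D=\sg$ there. Let $\xi$ be an atom, so that $|g(\xi+i\veps)|\asymp\veps^{-1}$, and recall that $g=(P+y)/D$. If $\xi$ were an edge, then $P(\xi)=y(\xi)=0$ would give $|g(\xi+i\veps)|\asymp\veps^{1/2-k}$ with $k$ an integer, which is impossible. So $\xi\notin\calE$, and $P(\xi)+y(\xi)=2y(\xi)\ne0$. Now~\eqref{atom} shows that $\xi$ is a simple zero of $D$ and that $\mu(\{\xi\})=-2y(\xi)/D'(\xi)$.

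Conversely, assume the sign condition and~\eqref{measure}. Off $\calE$, the only singularities of $g$ are simple poles at the points of $X$, so $P$ is analytic there. Fix a band $B$, and write $\equiv$ for equality up to a function analytic in a neighborhood of $B$. Then
\[
D(t)g(t)\equiv D(t)\int_B\frac{d\mu(x)}{x-t}\equiv\int_B\frac{D(x)\,d\mu(x)}{x-t}=\frac1{2\pi i}\int_B\frac{2y(x)\,dx}{x-t}\equiv y(t).
\]
The first step holds because the rest of the support of $\mu$ is at a positive distance from $B$. The second holds because $(D(t)-D(x))/(x-t)$ is entire, and the third follows from~\eqref{signY}. The last is Cauchy's formula, since $y$ is bounded near $B$ and jumps by $2y(x)$ across it. Hence $P$ is entire. At $\xi\in X$ we have $P(\xi)=-\mu(\{\xi\})D'(\xi)-y(\xi)=y(\xi)$, so~\eqref{criterion} holds.
\end{proof}

\begin{definition}\label{defOI}
Let $\{E_j\}$ and $\{R_j\}$ be finite families of points of $\bbR$, respectively $\partial\bbD$. The $E_j$ \emph{oddly interlace} with the $R_j$ if the families are disjoint and the following holds for each gap and each edge of that gap. When the points of both families in the closed gap are listed with multiplicity, in order, starting from that edge, every $E_j$ among them is in an odd position.
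\end{definition}

\begin{remark}
In an unbounded gap one counts from the finite edge only. This is the rule as described in words before and after~\cite[Def.~4.1]{K}, and the formulas of that definition must be read in this way. For example, take $\fre=[-2,2]$, $a_1^2=1/3$, $b_1=7/3$, and $a_n=1$, $b_n=0$ for $n\ge2$. With $z=\zeta+\zeta^{-1}$, $|\zeta|<1$, one finds $m=-\zeta/((1-2\zeta)(1-\zeta/3))$. The zeros of $d$ are $5/2$ and $10/3$, and the eigenvalue $5/2$ would be second if counted from $+\infty$.
\end{remark}

\begin{theorem}[{Kozhan~\cite[Thm 4.2]{K}}]\label{thmS}
Let $s\ge0$.

\smallskip
\rl{} $\calJ\in\calT_\fre^{[s]}$ if and only if its spectral measure can be written as
\[
d\mu(x)=\frac{\sqrt{|R_\fre(x)|}}{|d(x)|}\,1_\fre(x)\,dx+\sum_{j=1}^Nw_j\delta_{E_j},\qquad 0\le N<\infty,
\]
where
\begin{itemize}
\item[$(S_a)$] $d$ is a real polynomial, $\Deg d=l+s$, and $d$ has sign $(-1)^{l+1-k}$ on $(\lambda_{2k-1},\lambda_{2k})$ for $1\le k\le l+1$;
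\item[$(S_b)$] the $E_j$ are distinct simple zeros of $d$ in $\bbR\setminus\fre$, and they oddly interlace with the other real zeros of $d$, counted with multiplicity;
\item[$(S_c)$] $w_j=2\pi\sqrt{|R_\fre(E_j)|}/|d'(E_j)|$ for all $j$.
\end{itemize}

\smallskip
\uc{} $\calC\in\calT_\frf^{[s]}$ if and only if its spectral measure can be written as
\[
d\mu(\theta)=\frac{\sqrt{|R_\frf(e^{i\theta})|}}{|d(e^{i\theta})|}\,1_\frf(e^{i\theta})\,d\theta+\sum_{j=1}^Nw_j\delta_{E_j},\qquad 0\le N<\infty,
\]
where
\begin{itemize}
\item[$(S_a)$] $d$ is a polynomial, $\Deg d=l+2s$, and $e^{-i(s+l/2)\theta}d(e^{i\theta})$ is real with sign $(-1)^{k-1}$ on $(\theta_{2k-1},\theta_{2k})$ for $1\le k\le l$;
\item[$(S_b)$] the $E_j$ are distinct simple zeros of $d$ in $\partial\bbD\setminus\frf$, and they oddly interlace with the other zeros of $d$ on $\partial\bbD$, counted with multiplicity;
\item[$(S_c)$] $w_j=2\pi\sqrt{|R_\frf(E_j)|}/|d'(E_j)|$ for all $j$.
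\end{itemize}
\end{theorem}

\begin{proof}
Relate $d$ and $D$ by~\eqref{index}, and let $X$ be the set of real $t$ for which $z\in\{E_j\}$. Condition $(S_a)$ says that $D$ is a real element of $\calP$ of index $s$ with $\sgn D=\sg$ on $\Int\calE$. (For \uc{}, reality on a band implies reality on $\bbR$, and the shift $t\mapsto t+2\pi$ multiplies both $D$ and $\sg$ by $(-1)^l$.) For real $t$ we have $|y|=\pi\sqrt{|R(z)|}$ and $|D|=|d(z)|$, and $|D'|=|d'(z)|$ at the zeros of $D$. So the measure in the theorem, with the weights $(S_c)$, is~\eqref{measure} with each weight replaced by its absolute value.

By Theorem~\ref{thmM} and Lemma~\ref{lemMeasure}, and because $\mu$ is a positive measure, it remains to show the following. If $(S_a)$ holds and $X\subset\bbR\setminus\calE$ consists of simple zeros of $D$, then odd interlacing is equivalent to $-y(\xi)/D'(\xi)>0$ for all $\xi\in X$.

Let $\xi\in X$, let $e$ be an edge of the gap containing $\xi$, and put $\sigma=\sg(e)$. Let $\nu$ be the number of zeros of $D$ from $e$ (included) to $\xi$ (excluded), with multiplicity. Then $\xi$ is in position $\nu+1$ as seen from $e$, and $D$ has sign $(-1)^\nu\sigma$ next to $\xi$ on the side facing $e$. We now use~\eqref{signY}. If $e<\xi$, then $D'(\xi)$ has sign $-(-1)^\nu\sigma$ and $y(\xi)$ has sign $\sigma$. If $e>\xi$, then $D'(\xi)$ has sign $(-1)^\nu\sigma$ and $y(\xi)$ has sign $-\sigma$. Either way, $-y(\xi)/D'(\xi)$ has sign $(-1)^\nu$, so it is positive exactly when the position of $\xi$ is odd.
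\end{proof}

\section{The degree criterion}\label{sDegree}

In~\cite[Thm 3.3]{K} the Weyl functions are classified by their degree on $\calS$, which answered a question of Simon~\cite[D.2.7]{OPUC}. We did not need that form of the classification, but it follows quickly from Theorem~\ref{thmM}.

\begin{corollary}[Kozhan]
\hspace*{\fill}\\
\indent\rl{} For $s\ge1$, $\calJ\in\calT_\fre^{[s]}$ if and only if $m=(B+\sqrt R)/A$ for polynomials $A,B$ with $\deg m=\Deg A=l+s$.

\smallskip
\uc{} For $s\ge0$, $\calC\in\calT_\frf^{[s]}$ if and only if $F=(B+z^s\sqrt R)/A$ for polynomials $A,B$ with $A(0)\ne0$ and $\deg F=\Deg A=l+2s$.
\end{corollary}

\begin{proof}
Let $G$ and $n$ be as in the proof of Lemma~\ref{lemTorus}. Put $k=0$ for \rl{} and $k=s$ for \uc{}.

Suppose the index is $s$. Then $k+n\le\Deg d$. Hence $a=d$, $p=aG-\pi z^k\sqrt R$ and $c=G(p-\pi z^k\sqrt R)$ are polynomials of degree at most $\Deg d$ that satisfy~\eqref{minpoly}. They have no common zero, since $p^2-ac=\pi^2z^{2k}R$ and $d(0)\ne0$ when $k>0$. So $\deg G=\Deg d$ by~\eqref{degG}, and a constant multiple of $d$ serves as $A$.

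Conversely, assume the stated form and take $a,p,c,q$ from~\eqref{minpoly}. Comparing the coefficients of $\sqrt R$ shows that $z^ka$ is a constant multiple of $qA$. Thus $z^k$ divides $q$, while $\Deg a\le\deg G=\Deg A$ gives $\Deg q\le k$. So we may take $q=\pi z^k$, and $a$ is a constant multiple of $A$. By~\eqref{minpoly}, $a$, respectively $e^{-ilt/2}z^{-s}a$, is a denominator of index $s$.
\end{proof}

\end{document}
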